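\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{On Braid Words and Slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\bproof}{\par\medskip\noindent$\vdash$\ }
\newcommand{\eproof}{\hspace*{\fill}$\dashv$\par\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\begin{document}
\maketitle

A binary operation, written as juxtaposition, is left distributive if it
satisfies $a(bc)=(ab)(ac)$. In an algebra with such an operation,
$P<_LQ$ means that $Q=((PQ_1)\ldots)Q_k$ for some $k\ge1$ and some
$Q_1,\ldots,Q_k$. Let ${\cal A}$ be the free left-distributive algebra on
one generator.

Laver (\cite{lav}) deduced from a large cardinal hypothesis that $<_L$ is
irreflexive on ${\cal A}$. Dehornoy (\cite{deh:bg}) removed the hypothesis
and tied the result to a fact about braids, the $\sigma_n$-proposition: a
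braid word in which $\sigma_n$ occurs and $\sigma_n^{-1}$ does not is
nontrivial. The case $n=1$ implies irreflexivity, and is known as
Property~A in the theory of the braid ordering.

Several direct proofs are known; see \cite{ddrw} for a survey. Larue
(\cite{lar}) lets braids act on a free group and follows the first letters
of reduced words through a case analysis of the possible cancellations,
short for $n=1$ and considerably longer for general $n$. Bacardit and
Dicks (\cite{bd}) give a later treatment by free group automorphisms. The
approach of \cite{fgrrw} rests on pulling curve diagrams tight, and that of
Thurston (\cite{sw}) on extending mapping classes to the boundary of a
hyperbolic universal cover. Dynnikov (\cite{dyn}) acts on integer vectors
by piecewise linear maps and observes that one coordinate is monotone
along the word. There the work lies in showing that the maps satisfy the
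braid relations, either through laminations or by a lengthy computation.

This note proves the $\sigma_n$-proposition, for all $n$ at once, from a
linear relation among three vectors in the plane. We let braids act on
certain increasing sequences of slopes, in such a way that $\sigma_i$
lowers the $i$th slope and leaves the others alone. The argument needs no
reduced words, no topology and no case analysis, and it quotes no earlier
result.

The plan of finding a monotone coordinate comes from Dynnikov's and
Thurston's proofs. The action we use is the classical one of Hurwitz
(\cite{hur}), and the passage to partial products, of which each generator
changes only one, is taken from \cite[\S3]{lar}. Our matrices represent
half-turns of the hyperbolic plane, and braid actions on such elements of
order two are also familiar (\cite{bd,cm}). What I have not found in the
literature is the invariant set of Definition~\ref{fan} and its use in
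Lemma~\ref{main}.

\section{The $\sigma_1$-proposition gives irreflexivity}

Everything in this section is due to Dehornoy (\cite{deh:bg}; see also
\cite[\S1]{lar}). It is included so that the proof of irreflexivity is
complete.

\begin{definition}
$B_\infty$ is the group with generators $\sigma_1,\sigma_2,\ldots$ and
relations
\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad
\sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|\ge2).
\]
Its identity is $\varepsilon$. A braid is $\sigma_n$-positive if it is
represented by a word in the letters $\sigma_i^{\pm1}$ that contains
$\sigma_n$ and does not contain $\sigma_n^{-1}$.
\end{definition}

No condition is placed on the letters of any other index, whether smaller
or larger than $n$.

\begin{definition}
Let $s$ be the endomorphism of $B_\infty$ with $s(\sigma_i)=\sigma_{i+1}$.
The Dehornoy bracket of $p,q\in B_\infty$ is
$p[q]=p\,s(q)\,\sigma_1\,s(p)^{-1}$.
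\end{definition}

Here is the main theorem, to be proved in Section~\ref{proof}.

\begin{theorem}\label{sigma}
(The $\sigma_n$-proposition) For every $n\ge1$, a $\sigma_n$-positive braid
is different from $\varepsilon$.
\end{theorem}

Its case $n=1$ has the following consequences.

\begin{theorem}\label{irr}
The bracket is left distributive, and $<_L$ is irreflexive on
$\langle B_\infty,[\,]\rangle$ and on every free left-distributive algebra.
\end{theorem}

\bproof
Since $\sigma_1$ commutes with every element of $s^2(B_\infty)$, expanding
the brackets gives
\begin{align*}
p[q[r]]&=p\,s(q)\,s^2(r)\cdot\sigma_2\sigma_1\cdot s^2(q)^{-1}s(p)^{-1},\\
p[q][p[r]]&=p\,s(q)\,s^2(r)\cdot\sigma_1\sigma_2\sigma_1\sigma_2^{-1}\cdot
 s^2(q)^{-1}s(p)^{-1},
\end{align*}
and these agree by the braid relation.

The braid $p^{-1}\cdot p[q]=s(q)\,\sigma_1\,s(p)^{-1}$ is
$\sigma_1$-positive, and a product of $\sigma_1$-positive braids is
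$\sigma_1$-positive. So if $p<_Lp'$, then $p^{-1}p'$ is
$\sigma_1$-positive, and $p\ne p'$ by Theorem~\ref{sigma}. Finally, every
free left-distributive algebra has a homomorphism into
$\langle B_\infty,[\,]\rangle$, and homomorphisms preserve $<_L$.
\eproof

As usual, one may combine this with the comparability theorem, proved in
ZFC in \cite{deh:fdg,deh:gl}: any two distinct $P,Q\in{\cal A}$ satisfy
$P<_LQ$ or $Q<_LP$. It follows that $<_L$ linearly orders ${\cal A}$. It
also follows that each homomorphism
${\cal A}\to\langle B_\infty,[\,]\rangle$ is injective, since it sends
distinct elements to $<_L$-related, hence distinct, braids. Thus every braid
generates a copy of ${\cal A}$ under the bracket. Comparability plays no
part in Theorems~\ref{sigma} and~\ref{irr}.

\section{Proof of the $\sigma_n$-proposition}\label{proof}

We consider sequences $\vec J=(J_1,J_2,\ldots)$ of real $2\times2$ matrices
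with $J_i^2=-I$ for all $i$. Matrices act on row vectors from the right.

\begin{definition}
(The Hurwitz action) The sequences $\vec J\sigma_i$ and
$\vec J\sigma_i^{-1}$ are obtained from $\vec J$ by replacing the pair
$(J_i,J_{i+1})$ with
\[
(J_iJ_{i+1}J_i^{-1},\;J_i)\qquad\text{and}\qquad
(J_{i+1},\;J_{i+1}^{-1}J_iJ_{i+1}),
\]
respectively.
\end{definition}

The new entries are conjugates of old ones, so they too have square $-I$.
The two moves are mutually inverse, moves on disjoint pairs commute, and
both $\sigma_i\sigma_{i+1}\sigma_i$ and $\sigma_{i+1}\sigma_i\sigma_{i+1}$
turn the entries $(X,Y,Z)$ in places $i,i+1,i+2$ into
$(XYZY^{-1}X^{-1},\,XYX^{-1},\,X)$. So we have a right action of
$B_\infty$.

\begin{definition}\label{fan}
The vectors of $\vec J$ are $v_0=(1,0)$ and $v_i=v_{i-1}J_i$ for $i\ge1$.
We call $\vec J$ a fan if every $v_i$ has positive first coordinate and the
slopes $t_i=t_i(\vec J)$ of the $v_i$ satisfy $t_0<t_1<t_2<\cdots$.
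\end{definition}

Fans exist. Take $v_i=(1,i)$, and define $J_i$ on the basis $v_{i-1},v_i$
by $v_{i-1}J_i=v_i$ and $v_iJ_i=-v_{i-1}$; then $J_i^2=-I$.

Motivation: On the circle of all slopes, $J_i$ acts as an
orientation-preserving involution exchanging $t_{i-1}$ and $t_i$. It
therefore exchanges the two arcs between them, and throws $t_{i+1}$ into
the interval $(t_{i-1},t_i)$. The lemma below says this in terms of
vectors.

\begin{lemma}\label{main}
If $\vec J$ is a fan and $i\ge1$, then $\vec J\sigma_i$ and
$\vec J\sigma_i^{-1}$ are fans. They have the same slopes $t_j$ as $\vec J$
for all $j\ne i$, and $t_i(\vec J\sigma_i)<t_i(\vec J)$.
\end{lemma}

\bproof
Both moves preserve the product $J_iJ_{i+1}$, so they preserve
$v_j=v_0J_1\cdots J_j$ for $j\ne i$. The $i$th vectors of $\vec J\sigma_i$
and $\vec J\sigma_i^{-1}$ are, respectively,
\[
v'=v_{i-1}J_iJ_{i+1}J_i^{-1}=v_{i+1}J_i^{-1},\qquad v''=v_{i-1}J_{i+1}.
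\]
In the open right half-plane, the vectors whose slope lies strictly
between those of two independent vectors are exactly the combinations of
those two with positive coefficients. Hence
\[
v_i=a\,v_{i-1}+b\,v_{i+1}\qquad\text{with }a,b>0.
\]
Multiply this equation by $J_i^{-1}$, and separately by $J_{i+1}$. Since
$J_i^2=J_{i+1}^2=-I$, we have $v_{i-1}J_i^{-1}=-v_i$ and
$v_{i+1}J_{i+1}=-v_i$, so the results are
\[
v_{i-1}=-a\,v_i+b\,v',\qquad v_{i+1}=a\,v''-b\,v_i.
\]
Thus $v'=(v_{i-1}+a\,v_i)/b$ and $v''=(b\,v_i+v_{i+1})/a$. Both lie in the
open right half-plane, the first with slope in $(t_{i-1},t_i)$ and the
second with slope in $(t_i,t_{i+1})$.
\eproof

\bproof
Proof of Theorem~\ref{sigma}: Let $p$ be represented by a word that
contains $\sigma_n$ and does not contain $\sigma_n^{-1}$. Apply its letters
one at a time to a fan $\vec J$. By Lemma~\ref{main} we have a fan at every
stage, each letter $\sigma_n$ strictly lowers $t_n$, and every other letter
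of the word leaves $t_n$ unchanged. Therefore $t_n(\vec Jp)<t_n(\vec J)$,
and $p\ne\varepsilon$.
\eproof

\end{document}
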